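\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb, amsmath, amsthm, paralist, microtype, url}
\usepackage[british]{babel}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gl}{\cat{Gl}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem*{Cor}{Corollary}

\begin{document}
\title{The exactness common to\\pretoposes and abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Say that a Barr-exact category is \emph{amphiexact} if its monomorphisms can be strongly amalgamated, its finite unions are effective, and its binary unions are stable under pullback along regular epimorphisms. Pretoposes, abelian categories and the category of pointed sets are examples. We prove four theorems. The first decomposes any amphiexact category into a diexact category, in the sense of Garner, and a slice of an abelian category. The second shows that the axioms are complete: a small amphiexact category embeds conservatively in a product of copies of pointed sets and abelian groups, and fully in an Artin gluing of sheaves with modules. The third is a Giraud theorem which covers Grothendieck toposes and Grothendieck abelian categories at once. The fourth shows that the embedding theorem fails if the empty union is not required to be effective.
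\end{abstract}

\section{Introduction}
Anyone who has worked both with modules and with sheaves of sets will have noticed how many laws they share. In either setting, images are stable under pullback and equivalence relations are effective; a pushout along a monomorphism is a pullback; and the union of two subobjects is their pushout over their intersection. Yet only the trivial category is both abelian and a pretopos. It is natural to ask, as Pratt did in 1997, what the common theory is and what other models it has.

Two kinds of answer have been given. The first isolates axioms which hold uniformly in the two settings, and develops their consequences. This is what Barr did in introducing exact categories~\cite{BarrExact} and, later, categories with effective unions~\cite{BarrUnions}; it leaves open how much of the common theory has been captured. The second is Freyd's reply to Pratt, the theory of \emph{AT categories}~\cite{Freyd}, which comes with a representation theorem in the product of an abelian category and a pretopos. There, however, the distinction between the two cases is written into the axioms. An object $X$ is declared to be of abelian type if $0 \times X \cong X$, and of topos type if $0 \times X \cong 0$. It is then postulated, amongst other things, that coproducts of objects of topos type are stable, and that a map is invertible as soon as its abelian and topos parts are. The test by $0 \times X$ also rules out a category as well-behaved as that of pointed sets.

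Our starting point is Garner's description~\cite{Garner} of pretoposes in terms of pushouts, which belongs to the programme of~\cite{GarnerLack}. He shows that the pretoposes are the \emph{diexact} categories with a strict initial object, where diexactness asks that Mal'cev spans should have pushouts, that these should be pullbacks, and that they should be stable. An abelian category meets the first two of these demands. It fails the third, but two traces of stability remain: unions are effective, and they are stable under pullback along regular epimorphisms. Keeping just this much leads to the notion of \emph{amphiexact} category. Its axioms are uniform, as Barr's are, and say nothing about addition or about two types of object. Our aim is to show that they nevertheless force the dichotomy.

The first of our four theorems extracts from any amphiexact category an abelian category $\A$, an object $T \in \A$ and a diexact category $\D$, together with a conservative structure-preserving functor to $\A/T \times \D$. The second says that a small amphiexact category has such a functor to $\cat{Set}_\ast^I \times \cat{Ab}$, and a full structure-preserving embedding into a category obtained by gluing sheaves to modules. Thus an exactness property of pullbacks and Mal'cev pushouts holds in all pretoposes and all abelian categories if and only if it follows from the axioms. The third theorem classifies the locally presentable amphiexact categories with exact filtered colimits: they are precisely the gluings of a suitable category of sheaves with a slice of a Grothendieck abelian category. Its proof includes the substantial half of the characterisation of $\cat{Set}_\ast$-enriched toposes announced in the introduction of~\cite{Garner}.

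Our last theorem concerns the initial object, which we assume to be a subobject of the terminal one. The embedding theorem for diexact categories in~\cite{Garner} needs no such hypothesis, and one might expect that ours does not either. We show that it does, by means of a category of finite $2$-groups in which the obstruction to an embedding is a sum over the lines of the Fano plane.

Decompositions into a module-like and a set-like part are known in universal algebra under quite different hypotheses, notably from McKenzie and Valeriote's work on decidable locally finite varieties~\cite{MV}. We do not use that theory. The proof of our decomposition is elementary, and the embedding theorems of Deligne and of Freyd and Mitchell are applied only after it has been obtained.

\section{The results}
We take for granted the basic theory of Barr-exact categories and Grothendieck toposes~\cite{Elephant}, and of locally presentable categories~\cite{AR}. Regular epimorphisms will be called \emph{covers}, and we write $f(U)$ and $f^{-1}U$ for direct and inverse images of subobjects. A \emph{Mal'cev span} is a jointly monic span whose associated relation $R$ satisfies $RR^oR \leqslant R$; equivalence relations and spans with a monic leg are examples. Pushouts of such spans will be called \emph{Mal'cev pushouts}. A finitely complete category is \emph{diexact} when Mal'cev pushouts exist, are pullbacks, and are stable under pullback. We need two facts from~\cite{Garner}: that the pretoposes are the diexact categories with a strict initial object; and that a diexact category is Barr-exact, has monomorphisms stable under pushout, and has binary unions which are effective and stable.

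We call a Barr-exact category \emph{amphiexact} if it satisfies the following axioms.\vskip0.5\baselineskip
\begin{compactenum}[({A}1)]
\item Every span of monomorphisms is the pullback of a cospan of monomorphisms.
\item Any two subobjects $U, V \leqslant X$ have a pushout over $U \cap V$, and the map from this pushout to $X$ is monic; it is then the join $U \cup V$.
\item If $p \colon Y \to X$ is a cover and $U, V \leqslant X$, then $p^{-1}(U \cup V) = p^{-1}U \cup p^{-1}V$.
\item There is an initial object $0$, and $0 \to 1$ is monic.
\end{compactenum}\vskip0.5\baselineskip
The last axiom makes $0$ the least subobject of every object, and so is the nullary case of (A2). Every diexact category satisfies (A1)--(A3), so that pretoposes and $\cat{Set}_\ast$ are amphiexact. So too are abelian categories, as well as products and slices of amphiexact categories.

None of (A1)--(A3) is redundant. The two-element chain fails only (A1), and the category of groups fails only (A2). The variety of sets equipped with an idempotent endomap and an abelian group structure on its image fails only (A3): if $S$ has two elements and a constant idempotent, then $S \times \Z^2 \to \Z^2$ does not pull back the union of the two axes to a union.

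We begin by constructing Mal'cev pushouts. The argument follows the pattern of the corresponding one in~\cite{Garner}, with modularity making up for the lack of stable unions.

\begin{Prop}\label{prop:basic}
Let $\C$ be a Barr-exact category satisfying \emph{(A1)--(A3)}.
\begin{compactenum}[(a)]
\item The subobject lattices of $\C$ are modular.
\item Mal'cev pushouts exist in $\C$ and are pullbacks, and any pushout of a monomorphism is monic.
\item A pullback-preserving functor between two such categories preserves Mal'cev pushouts if and only if it preserves covers and binary unions.
\end{compactenum}
\end{Prop}
\begin{proof}
By (A1) and (A2), each span of monomorphisms has a pushout, which is a pullback square of monomorphisms. For (a), let $U \leqslant V$ and $W$ be subobjects of $X$, and put $U' = U \cup (V \cap W)$. Both $U'$ and $V$ meet $W$ in $V \cap W$, so that $U \cup W = U' \cup W$ and $V \cup W$ are the pushouts of $V \cap W \to W$ along the inclusions into $U'$ and $V$. Hence $V \cup W$ is the pushout of $V \leftarrow U' \to U \cup W$. This pushout is a pullback, and so $V \cap (U \cup W) = U'$.

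For (b), consider first a subobject $U \leqslant X$ and a cover $U \to V$ with kernel-pair $E \leqslant U \times U$. The relation $R = \Delta_X \cup E$ on $X$ is reflexive and symmetric, and modularity gives $R \cap (U \times X) = E$. The first projection $p \colon R \times_X R \to R$ is split epimorphic, so by (A3) its domain is the union of $p^{-1}\Delta_X$ and $p^{-1}E$. For a generalised element $(x,y,z)$ of the former we have $(x,z) = (y,z) \in R$. For one of the latter we have $y \in U$, whence $(y,z) \in E$ and $(x,z) \in E$. So $R$ is transitive. A map coequalises $R$ just when it coequalises $E$, so $X/R$ is the pushout of $X \leftarrow U \to V$; and the equation $R \cap (U \times X) = E$ shows that $V \to X/R$ is monic, with inverse image $U$.

Next let $f \colon A \leftarrow M \to B \colon g$ be a Mal'cev span of covers, and let $R = gf^o$. Then $R^oR$ is an equivalence relation on $A$, namely the image of the kernel-pair of $g$. If $h \colon A \to D$ is its quotient, then $hf = kg$ for a unique $k$, and this square is a pushout of covers. It is a pullback because $k^oh = gg^ok^oh = gf^oh^oh = RR^oR = R$.

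Given a general Mal'cev span $A \leftarrow M \to B$, let $A'$ and $B'$ be the images of its legs. Form the pushout $D$ of $A' \leftarrow M \to B'$, then the pushouts $D_A$ of $A \leftarrow A' \to D$ and $D_B$ of $B \leftarrow B' \to D$, and finally the pushout of the monomorphisms $D_A \leftarrow D \to D_B$. These four squares paste to a pushout which is a pullback. If $M \to A$ is monic, then $B \to D_B$ is invertible, and so $B$ maps monomorphically to the pushout.

For (c), we may pass to a slice of the codomain, and so assume that the functor preserves finite limits. The constructions just given use only finite limits, images, binary unions and quotients of equivalence relations, which proves ``if''. For ``only if'', note that unions are Mal'cev pushouts, and that a cover is the pushout of its kernel-pair.
\end{proof}

We shall call a functor \emph{exact} if it preserves pullbacks, Mal'cev pushouts and the initial object; it need not preserve the terminal object. We will repeatedly use the following \emph{reflection principle}: if $\C$ has finite limits, Mal'cev pushouts and an initial object, and admits a conservative exact functor to an amphiexact or a diexact category, then $\C$ is itself amphiexact or diexact, respectively. Indeed, coequalisers of equivalence relations are Mal'cev pushouts, so the functor preserves and reflects covers as well as monomorphisms; and each axiom asserts the invertibility of a comparison map which the functor preserves.

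The core of our argument concerns an amphiexact $\C$ which is \emph{pointed}, that is, has a zero object. We then write $X \vee Y$ for the coproduct, and $X/U$ for the pushout of $U \leqslant X$ along $U \to 0$. The map $q \colon X \to X/U$ is a cover, and for each $W \leqslant X$ we have
\begin{equation}\label{eq:excision}
q(W) \cong W/(W \cap U) \qquad \text{and} \qquad q^{-1}q(W) = W \cup U\rlap{ .}
\end{equation}
To see this, note that $W/(W \cap U) \cong (W \cup U)/U$ by (A2), and apply Proposition~\ref{prop:basic}(b) to the pushout of $W \cup U \leqslant X$ along $W \cup U \to (W \cup U)/U$. In particular $\ker q = U$; and for any $f \colon X \to Y$, the induced map $X/\ker f \to Y$ has kernel $0$. By (A2), we may identify $X \vee Y$ with the subobject $(X \times 0) \cup (0 \times Y)$ of $X \times Y$. Two applications of the modular law then give
\begin{equation}\label{eq:wedge}
(U \times V) \cap (X \vee Y) = U \vee V \qquad \text{for $U \leqslant X$ and $V \leqslant Y$.}
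\end{equation}
We shall also need the following observation on a map $(r,q) \colon W \to B \times C$ which factors through $B \vee C$:
\begin{equation}\label{eq:split}
\text{if $q$ is a cover and $r(\ker q) = B$, then $q(\ker r) = C$.}
\end{equation}
Indeed, the image of $W$ contains $B$ and maps onto $(B \vee C)/B = C$, so that $W \to B \vee C$ is a cover by~\eqref{eq:excision}. Pulling it back along $C \leqslant B \vee C$ gives the cover $\ker r \to C$.

Now let $aX \leqslant X$ be the inverse image of $X \vee X$ under the diagonal $X \to X \times X$, and call $X$ \emph{linear} if $aX = X$. For an abelian group we have $aX = X$, and for a pointed set $aX = 0$. Every map $X \to Y$ carries $aX$ into $aY$, and by~\eqref{eq:wedge} we have $aU = U \cap aX$ whenever $U \leqslant X$. So $aX$ is the largest linear subobject of $X$; the linear objects are closed under subobjects, quotients and binary unions; and they span a coreflective subcategory $\A$ with coreflector $a$.

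\begin{Prop}\label{prop:pointed}
Let $\C$ be a pointed amphiexact category.
\begin{compactenum}[(a)]
\item If $A$ is linear, then $A \vee X = A \times X$ for every $X$.
\item The category $\A$ is abelian, and $a \colon \C \to \A$ is exact.
\item The objects with $aX = 0$ span a diexact reflective subcategory $\N$, whose reflector $bX = X/aX$ is exact.
\item The functors $a$ and $b$ are jointly conservative.
\end{compactenum}
\end{Prop}
\begin{proof}
We first find a supply of linear objects. Suppose that $K \leqslant X \vee Y$ meets both summands in $0$. By~\eqref{eq:excision}, the two projections map $K$ isomorphically onto subobjects $U \leqslant X$ and $V \leqslant Y$; and by~\eqref{eq:wedge} we have $K \leqslant U \vee V$, which says that $K$ is linear. In particular,
\begin{equation}\label{eq:kernel}
\text{if $g \colon Y \to Z$ has kernel $0$, then $[1,g] \colon Z \vee Y \to Z$ has linear kernel.}
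\end{equation}

Next we show that linear objects account for any failure of unions to be stable. Let $g \colon Y \to Z$ be arbitrary, let $Z = Z_1 \cup Z_2$, put $Y_i = g^{-1}Z_i$, and let $\overline Y_i \leqslant Y$ be the inverse image of $a(Y/Y_i)$. We claim that
\begin{equation}\label{eq:key}
Y = \overline Y_1 \cup \overline Y_2\rlap{ .}
\end{equation}
The map $[1,g] \colon Z \vee Y \to Z$ is split epimorphic, so by (A3) the inverse images $K_i$ of the $Z_i$ have union $Z \vee Y$. The induced map $g_i \colon Y/Y_i \to Z/Z_i$ has kernel $0$, and the quotient map $Z \vee Y \to Z/Z_i \vee Y/Y_i$ carries $K_i$ into the kernel of $[1,g_i]$, which is linear by~\eqref{eq:kernel}. So the projection $Z \vee Y \to Y$ carries $K_i$ into $\overline Y_i$, and~\eqref{eq:key} follows. As a special case,
\begin{equation}\label{eq:reflect}
\text{if $f \colon Y \to A$ has kernel $0$ and $A$ is linear, then $Y$ is linear;}
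\end{equation}
for we may take $g$ to be $(f,f) \colon Y \to A \vee A$, and then $Y_1 = Y_2 = 0$.

To prove (a), let $Y = (A \times X)/(0 \times X)$. The first projection induces $r \colon Y \to A$ with kernel $0$, so $Y$ is linear by~\eqref{eq:reflect}. The inclusion of $A \times 0$ gives a section of $r$; let $q \colon Y \to Y/A$ be the quotient by it. Since $Y$ is linear, $(r,q)$ factors through $A \vee Y/A$, and so~\eqref{eq:split} gives $Y/A = q(\ker r) = 0$. Two applications of~\eqref{eq:excision} now show that $A \times X = (A \times 0) \cup (0 \times X)$.

It follows that $\A$ is closed in $\C$ under finite limits, finite coproducts and quotients, and so is a Barr-exact category with biproducts. For $A \in \A$, apply~\eqref{eq:split} to the codiagonal $\nabla$ and the second projection $\pi_2$ of $A \vee A$. We find that $\pi_2 \colon \ker \nabla \to A$ is a cover, and it is monic by~\eqref{eq:excision}. Its inverse has the form $(n,1)$ with $n + 1 = 0$. So $\A$ is additive, and an additive Barr-exact category is abelian by Tierney's theorem~\cite{BarrExact}.

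We now show that $a$ preserves covers. On restricting a cover to the inverse image of the linear part of its codomain, it suffices to prove that $p(aX) = A$ for a cover $p \colon X \to A$ with $A$ linear. Let $K = \ker p$, and let $W$ be the kernel of $[p,p] \colon X \vee X \to A$. This is the inverse image of $\ker \nabla_A$ under the cover $p \vee p$, so that $q = p\pi_2 \colon W \to A$ is a cover. The codiagonal of $X$ restricts to $r \colon W \to K$, and $r(\ker q) = K$ since $K \times 0 \leqslant \ker q$. By (a) we have $K \times A = K \vee A$, so~\eqref{eq:split} applies and gives $q(\ker r) = A$. But $\ker r = \ker \nabla_X$ is linear by~\eqref{eq:kernel}, whence $\pi_2(\ker r) \leqslant aX$ and $p(aX) = A$.

Being a right adjoint, $a$ preserves finite limits. It preserves binary unions because $U \cup V$ is a quotient of $U \vee V$, whilst $a(U \vee V) \leqslant a(U \times V) = aU \times aV = aU \vee aV$. So $a$ is exact, and (b) is proved. We note a consequence:
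\begin{equation}\label{eq:supplement}
\text{if $f \colon X \to A$ with $A$ linear, then $X = \ker f \cup aX$.}
\end{equation}
For $X/\ker f$ is linear by~\eqref{eq:reflect}, so $aX$ maps onto it, and~\eqref{eq:excision} applies.

Turning to (c), the exactness of $a$ shows that $\N$ is closed under finite limits, subobjects, quotients and Mal'cev pushouts, and so is amphiexact. If $Y \in \N$ in~\eqref{eq:key}, then $\overline Y_i = Y_i$; hence binary unions in $\N$ are stable under all pullbacks. Applying Proposition~\ref{prop:basic}(c) to the pullback functors between slices of $\N$, we conclude that $\N$ is diexact. Since $a$ preserves covers, $bX$ lies in $\N$, and the quotient $\eta_X \colon X \to bX$ is clearly a reflection. So $b$ preserves colimits, and it remains to show that it preserves finite limits.

By~\eqref{eq:excision}, $b$ sends $U \leqslant X$ to the subobject of $bX$ whose inverse image in $X$ is $U \cup aX$. So $b$ will preserve inverse images if
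\begin{equation*}
f^{-1}(V \cup aY) = f^{-1}V \cup aX
\end{equation*}
for all $f \colon X \to Y$ and $V \leqslant Y$. One inclusion is clear. The other is~\eqref{eq:supplement} for the map from $f^{-1}(V \cup aY)$ to $(V \cup aY)/V$, which is linear because it is a quotient of $aY$. As for products, the proof of Proposition~\ref{prop:basic} shows that the kernel-pairs of $\eta_X$ and $\eta_Y$ are $\Delta_X \cup A$ and $\Delta_Y \cup B$, where $A = aX \times aX$ and $B = aY \times aY$. Product projections in $\C$ are covers, so by (A3) the kernel-pair of the cover $\eta_X \times \eta_Y$ is
\begin{equation*}
(\Delta_X \times \Delta_Y) \cup (\Delta_X \times B) \cup (A \times \Delta_Y) \cup (A \times B)\rlap{ .}
\end{equation*}
By (a), the two middle terms lie in the union of the outer ones, which is the kernel-pair of $\eta_{X \times Y}$. Thus $b$ preserves finite products and inverse images, and so all finite limits.

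For (d), since both functors preserve finite limits, we need only consider a subobject $U \leqslant X$ with $aU = aX$ and $bU = bX$; and then $X = U \cup aX = U$.
\end{proof}

To treat a general amphiexact $\C$, we pass to its category $\C_\ast = 1/\C$ of pointed objects. Limits and connected colimits in $\C_\ast$ are formed as in $\C$, so it is a pointed amphiexact category. We write $X_+ = X + 1$ for the free pointed object on $X$.

\begin{Prop}\label{prop:plus}
For an amphiexact $\C$, the functor $X \mapsto X_+$ is exact, and induces a fully faithful functor $\C \to \C_\ast/1_+$. The essential image of the latter is closed under subobjects, and contains every $A \to 1_+$ with $A$ linear.
\end{Prop}
\begin{proof}
The subobjects $X$ and $1$ of $X_+$ have intersection $0$ and union $X_+$. By modularity, $U \mapsto U_+ = U \cup 1$ is therefore a bijection from the subobjects of $X$ to the pointed subobjects of $X_+$, with inverse $W \mapsto W \cap X$. For $f \colon X \to Y$ and $V \leqslant Y$ we have $f_+^{-1}(V_+) \cap X = f^{-1}(V_+ \cap Y) = f^{-1}V$, so inverse images are preserved. Moreover, $Y_+$ is the pushout of $X \leqslant X_+$ along $f$, whence $X \cong Y \times_{Y_+} X_+$. The case $Y = 1$ of this shows that $\C \to \C_\ast/1_+$ is fully faithful.

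As a left adjoint, our functor preserves colimits, and so to prove it exact we need only consider the pullback of a cover $Y \to Z$ along some $X \to Z$. Let $W = X_+ \times_{Z_+} Y_+$. The projection $p \colon W \to X_+$ is a cover, so $W = p^{-1}X \cup p^{-1}1$. By the previous paragraph, $p^{-1}X = X \times_Z Y$ and $p^{-1}1 = (0 \times_Z Y) \cup 1$. So $W$ is the union of $X \times_Z Y$ and $1$; these meet in $0$, and thus $W = (X \times_Z Y)_+$.

Finally, let $A$ be linear, with point $e$. By Proposition~\ref{prop:pointed}(a), applied to $1+1$ pointed by its first injection $j_1$, the map $A + 1 \to A \times (1+1)$ with components $(1_A, j_1!)$ and $(e, j_2)$ is invertible. If we instead point $1+1$ by $j_2$, then this same map is an isomorphism $A_+ \cong A \times 1_+$ in $\C_\ast/1_+$. Each $A \to 1_+$ is, via its graph, a subobject of this object.
\end{proof}

We can now prove our decomposition theorem.

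\begin{Thm}\label{thm:decomp}
For any amphiexact category $\C$, there are an abelian category $\A$, an object $T \in \A$ and a functor $\ell \colon \C \to \A/T$ with the following properties.
\begin{compactenum}[(a)]
\item The functor $\ell$ has a fully faithful left adjoint $i$.
\item The objects which $\ell$ sends to a terminal object span a reflective subcategory $\D$, which is diexact and satisfies \emph{(A4)}.
\item Both $\ell$ and the reflector $t \colon \C \to \D$ are exact and preserve finite limits, and together they are conservative.
\end{compactenum}
\end{Thm}
\begin{proof}
Let $\A$, $\N$, $a$ and $b$ be given by Proposition~\ref{prop:pointed} for $\C_\ast$. Put $T = a(1_+)$, let $\ell X$ be $a(X_+) \to T$, and let $uX = b(X_+) \in \N$. By the last two propositions, $\ell$ and $u$ are exact and jointly conservative. For $M \in \A/T$, Proposition~\ref{prop:plus} provides an object $iM$ with $(iM)_+ \cong M$ over $1_+$. Then $\ell i M \cong M$, and
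\begin{equation*}
\C(iM, X) \cong (\C_\ast/1_+)(M, X_+) \cong (\A/T)(M, \ell X)\rlap{ ,}
\end{equation*}
which proves (a). Note that the counit $i\ell X \to X$ is monic, and that $uiM = 0$.

Let $\eta \colon X \to tX$ be the pushout of $i\ell X \to i \ell 1$ along this counit. Since $\ell$ preserves the pushout and inverts the counit, $tX$ lies in $\D$. If $D \in \D$, then each $\C(iM, D)$ is a singleton, and so $\eta$ is a reflection into $\D$. The subcategory $\D$ is closed under finite limits and Mal'cev pushouts, and its initial object $t0 = i \ell 1$ is a subobject of $1$. The restriction of $u$ to $\D$ is exact and conservative, so $\D$ is diexact by the reflection principle. Finally, $u\eta$ is a pushout of $0 \to 0$, so that $ut \cong u$. It follows that $t$ preserves pullbacks, and that $\ell$ and $t$ are jointly conservative. As a reflector, $t$ also preserves colimits and the terminal object.
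\end{proof}

When $T = 0$ and the initial object of $\D$ is strict, this is a representation in the product of an abelian category and a pretopos, as in~\cite{Freyd}. The extreme cases of the theorem are easy to recognise. Part (a) below weakens the hypotheses of Garner's characterisation of pretoposes, whilst (c) may be compared with Carboni's characterisation of the slices of additive categories~\cite{Carboni}.

\begin{Cor}
An amphiexact category is:
\begin{compactenum}[(a)]
\item a pretopos if and only if its initial object is strict;
\item diexact if and only if its subobject lattices are distributive;
\item a slice of an abelian category if and only if its reflexive relations are symmetric.
\end{compactenum}
\end{Cor}
\begin{proof}
Each condition is clearly necessary. Suppose that $\A$ contains some $A \neq 0$. Then $i$ sends the zero map $A \to T$ to a non-initial object with a map to $0$; and the two axes and the diagonal of $A \times A$ violate distributivity. So in (a) and (b) we have $\A = 0$, whence $\C = \D$ is diexact, and in (a) a pretopos.

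For (c) we prove a more general fact:
\begin{quote}
$(\ast)$ \emph{If $\C$ is Barr-exact, satisfies \emph{(A1)--(A3)}, and has all reflexive relations symmetric, then any functor $F$ from $\C$ to a diexact category which preserves pullbacks and Mal'cev pushouts inverts every map.}
\end{quote}
By slicing we may suppose that $F$ preserves finite limits. Given $U \leqslant X$, let $j_1, j_2 \colon X \to Y$ be its cokernel-pair, with images $X_1$ and $X_2$. The relation $\Delta_Y \cup (X_1 \times X_2)$ is symmetric, so $(j_2, j_1) \colon X \to Y \times Y$ factors through it. The inverse images of $\Delta_Y$ and of $X_1 \times X_2$ under this map are both $U$. Since unions are stable in the codomain of $F$, we get $FU = FX$. So $F$ inverts monomorphisms; hence it inverts the diagonal of each cover, and therefore each cover. This proves $(\ast)$. Taking $F = t$ shows that $\ell$ is conservative, and having a fully faithful left adjoint, it is an equivalence.
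\end{proof}

Our next aim is an embedding theorem, for which we must describe the target categories. Let $\G$ be a small finitely complete category satisfying (A4), with a topology whose covering sieves are all non-empty. Call a presheaf $F$ \emph{reduced} if $F(0)$ is a singleton. By a \emph{reduced sheaf category} we mean the category $\cat{Sh}_0(\G)$ of reduced sheaves on such a site. Only the maximal sieve covers $0$, so sheafification does not change the value at $0$, and $\cat{Sh}_0(\G)$ is closed in the topos $\cat{Sh}(\G)$ under limits and connected colimits. It is therefore diexact, and its filtered colimits commute with finite limits. It is locally presentable, being defined by orthogonality to a single map; and it satisfies (A4), its initial object being the sheaf associated to $\G(-,0)$.

If $\Ss$ is a reduced sheaf category, $\A$ is abelian, and $H \colon \A/T \to \Ss$ preserves finite limits, then the \emph{Artin gluing}~\cite{Wraith} $\Gl(H)$ is the comma category of triples $(M, S, S \to HM)$. Its projection to $\A/T \times \Ss$ is conservative and creates finite limits and finite colimits, so $\Gl(H)$ is amphiexact.

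We will obtain topologies as follows. In a diexact category, call a non-empty family $(X_k \to X)$ \emph{covering} if $X$ is the join of its images. Finite covering families are stable under pullback and composition. They are also effective-epimorphic: a compatible family of maps out of the $X_k$ descends to the images, agrees on their pairwise intersections, and so extends to their union by (A2), distributivity and induction.

\begin{Thm}\label{thm:embed}
For a small category $\C$ with finite limits, Mal'cev pushouts and an initial object, the following are equivalent:
\begin{compactenum}[(i)]
\item $\C$ is amphiexact;
\item $\C$ admits a conservative exact functor to $\cat{Set}_\ast^I \times \cat{Ab}$, for some set $I$;
\item $\C$ admits a fully faithful, exact, finite-limit preserving functor to $\Gl(H)$, for some finite-limit preserving $H$ from a slice of a module category to a reduced sheaf category.
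\end{compactenum}
\end{Thm}
\begin{proof}
Each of (ii) and (iii) implies (i) by the reflection principle. Assume (i), and take $\A$, $T$, $\D$, $\ell$ and $t$ as in Theorem~\ref{thm:decomp}. By the Freyd--Mitchell theorem~\cite{Mitchell}, the small abelian category $\A$ has a full exact embedding into a module category $\cat{Mod}_\Lambda$, which we treat as an inclusion. As in~\cite{Garner}, give $\D$ the topology generated by the finite covering families. The Yoneda embedding $y \colon \D \to \cat{Sh}_0(\D)$ is fully faithful and preserves finite limits, covers, binary unions and the initial object; so it is exact.

By Deligne's theorem that coherent toposes have enough points~\cite[D3.3.13]{Elephant}, $\cat{Sh}(\D)$ has a jointly conservative set $I$ of points. Composing each of them with $yt$ gives a functor $F \colon \C \to \cat{Set}$ which preserves finite limits and Mal'cev pushouts, and for which $F0$ has at most one element. If $F0$ is a singleton, then $F$ lifts to an exact functor to $\cat{Set}_\ast$; if it is empty, then $X \mapsto (FX)_+$ is such a functor. These functors, together with the composite $\C \to \A/T \to \cat{Mod}_\Lambda \to \cat{Ab}$, prove (ii).

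For (iii), given $M \in \cat{Mod}_\Lambda/T$, let $HM$ be the sheaf on $\D$ associated to the presheaf
\begin{equation*}
Z \mapsto \operatorname*{colim}_{(W \in \C,\ w \colon Z \to tW)} \ (\cat{Mod}_\Lambda/T)(\ell W, M)\rlap{ .}
\end{equation*}
We write $[W, w, \alpha]$ for the element represented by $\alpha \colon \ell W \to M$. The colimit is filtered since $t$ preserves finite limits, and so $H$ preserves finite limits. When $Z$ is initial the colimit is attained at $W = 0$, and so $HM$ is reduced. The elements $[X,1,1]$ define natural maps $ytX \to H\ell X$, and hence a functor $\C \to \Gl(H)$. By Theorem~\ref{thm:decomp}, this is exact, finite-limit preserving and conservative, and therefore also faithful.

To see that it is full, consider a morphism between the images of $X$ and $Y$. It consists of maps $\alpha \colon \ell X \to \ell Y$ and $\tau \colon tX \to tY$ for which $[X, 1, \alpha]$ and $[Y, \tau, 1]$ agree on some finite covering family $(z_k \colon Z_k \to tX)$. So for each $k$ there are maps $(f_k, g_k) \colon W_k \to X \times Y$ and $w_k \colon Z_k \to tW_k$ with
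\begin{equation*}
tf_k \circ w_k = z_k\ , \qquad tg_k \circ w_k = \tau z_k \qquad \text{and} \qquad \alpha \circ \ell f_k = \ell g_k\rlap{ .}
\end{equation*}
Let $W \leqslant X \times Y$ be the union of the images of the $(f_k, g_k)$ and of the transpose $i\ell X \to X \times Y$ of $(1, \alpha)$. Then $\ell W$ is the graph of $\alpha$, whilst $tW$ contains the graph of $\tau$. Let $\Gamma$ be the intersection of $W$ with the inverse image of the graph of $\tau$ under $X \times Y \to tX \times tY$. Since $\ell$ inverts every map of $\D$, the subobjects $\ell \Gamma$ and $t\Gamma$ are the graphs of $\alpha$ and $\tau$. So $\ell$ and $t$ both invert the projection $\Gamma \to X$, which is therefore invertible. Thus $\Gamma$ is the graph of a map $X \to Y$ inducing $\alpha$ and $\tau$.
\end{proof}

This is a completeness theorem in the following sense. Consider an implication whose hypotheses and conclusion assert, of a finite diagram, that certain parts commute, that certain squares are pullbacks or Mal'cev pushouts, and that certain objects are initial. Conservative exact functors preserve and reflect such assertions, and a finite diagram in an amphiexact category lies in a small amphiexact subcategory. So the implication holds in every amphiexact category if and only if it holds for pointed sets and for abelian groups. If it does not mention initial objects, we may forget the base points, and it holds in every amphiexact category if and only if it holds for sets and for abelian groups.

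For our third theorem, we add the infinitary conditions which Grothendieck toposes share with Grothendieck abelian categories. The embedding into a gluing then becomes an equivalence.

\begin{Thm}\label{thm:giraud}
For a category $\C$, the following are equivalent:
\begin{compactenum}[(i)]
\item $\C$ is locally presentable and amphiexact, and its filtered colimits commute with finite limits;
\item $\C \simeq \Gl(H)$ for an accessible finite-limit preserving functor $H \colon \A/T \to \Ss$, where $\A$ is a Grothendieck abelian category and $\Ss$ is a reduced sheaf category.
\end{compactenum}
\end{Thm}
\begin{proof}
Given (ii), the comma category $\Gl(H)$ is accessible by~\cite[Theorem~2.43]{AR}, and its colimits and finite limits are formed in $\A/T \times \Ss$; so (i) holds. Conversely, assume (i), and adopt the notation of Theorem~\ref{thm:decomp}. The abelian category $\A$ is closed in $\C_\ast$ under colimits and finite limits, and is generated by the linear quotients of the objects in a strong generating set of $\C_\ast$. So it is a Grothendieck abelian category.

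We claim that $\ell$ is cocontinuous. It preserves filtered colimits, because $a$ is built from finite limits and coproducts. Being exact, it preserves finite coproducts, and hence all coproducts. In both $\C$ and $\A/T$, the coequaliser of $f, g \colon X \rightrightarrows Y$ is the quotient by the equivalence relation $\operatorname{colim}_n R^n$, where $R$ is the union of $\Delta_Y$ with the images of $(f,g)$ and $(g,f)$; and $\ell$ preserves each step of this construction. This proves the claim. So $\ell$ has a right adjoint $r$, which is accessible, and which is fully faithful because $i$ is.

Put $H = tr \colon \A/T \to \D$. Applying $t$ to the unit $X \to r\ell X$ gives a conservative functor from $\C$ to the comma category $\Gl(H)$. It has a right adjoint, sending $(M, S, S \to trM)$ to the pullback $S \times_{trM} rM$ in $\C$. The functors $\ell$ and $t$ send this pullback to $M$ and $S$ respectively, so the counit is invertible, and thus $\C \simeq \Gl(H)$.

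It remains to show that $\D$ is a reduced sheaf category, for which we adapt the usual proof of Giraud's theorem. Since $\D$ is reflective and closed under filtered colimits in $\C$, it is locally presentable and its filtered colimits commute with finite limits. An arbitrary non-empty union in $\D$ is the filtered colimit of its finite subunions, so all covering families are stable and effective-epimorphic. Choose a small dense full subcategory $\G \subset \D$ which is closed under finite limits and contains the initial object, and give it the topology of covering families. The restricted Yoneda functor $N \colon \D \to \cat{Sh}_0(\G)$ is fully faithful and preserves limits. Every object of $\D$ is covered by objects of $\G$, so $N$ sends covering families to jointly epimorphic ones. In particular, each reduced subsheaf $F \leqslant NX$ is of the form $NU$: take $U \leqslant X$ to be the union of the images of the elements of $F$.

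Now let $F$ be any reduced sheaf, let $(x_k \colon NG_k \to F)$ be the family of all its elements, and let $X$ be the coproduct of the $G_k$ in $\D$. The $G_k$ are subobjects of $X$ with union $X$ and pairwise intersections $0$. So the $NG_k$ are subsheaves of $NX$ with union $NX$ and pairwise intersections $N0$. Since $F$ is reduced, the $x_k$ agree on $N0$, and so glue to an epimorphism $NX \to F$. Its kernel-pair is a reduced subsheaf of $N(X \times X)$, and hence is $NR$ for an equivalence relation $R$ on $X$. Therefore $F \cong N(X/R)$, and $N$ is an equivalence.
\end{proof}

If $\C$ is diexact with a zero object, then $\A = 0$, the category $\G$ is pointed, and the reduced presheaves on $\G$ are exactly the $\cat{Set}_\ast$-enriched ones. Sheafification then exhibits $\C$ as a localisation of a presheaf $\cat{Set}_\ast$-category, as announced in~\cite{Garner}. In general the gluing need not be a product. The simplest example comes from the forgetful functor $\cat{Ab} \to \cat{Set}$, whose gluing is the category of functions from a set to an abelian group.

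Finally, we show that (A4) cannot be discarded, even if the embedding is not required to preserve initial or terminal objects. Our example was suggested by the stable quadratic modules which model spectra with two adjacent homotopy groups~\cite{Baues}, but no homotopy theory is needed to verify it.

\begin{Thm}\label{thm:counter}
There is a small Barr-exact category, with an initial object and satisfying \emph{(A1)--(A3)}, which admits no conservative functor preserving pullbacks and Mal'cev pushouts to the product of a diexact category and an abelian category.
\end{Thm}
\begin{proof}
Let $V = \F_2^3$, with the componentwise product $s \cdot s'$. Let $\Q$ be a skeleton of the category of finite groups $X$ equipped with homomorphisms $\iota \colon V \to X$ and $\partial \colon X \to V$ such that
\begin{equation*}
\partial \iota = 0 \qquad \text{and} \qquad [x,y] = \iota(\partial x \cdot \partial y) \quad \text{for all $x, y \in X$;}
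\end{equation*}
its morphisms are the homomorphisms commuting with $\iota$ and $\partial$. The subgroup $KX = \ker \partial$ is central. Being the category of finite algebras of a variety, with one sort for each fibre of $\partial$, the category $\Q$ is Barr-exact; and its reflexive relations are symmetric, as for groups. Its terminal object is $V$ with $\partial = 1$, and its initial object is $V$ with $\iota = 1$.

Subobjects $U, W \leqslant X$ contain $\iota V$ and so are normal, whence $U \cup W = UW$; this gives (A3). If $f$ and $g$ are morphisms out of $U$ and $W$ which agree on $U \cap W$, then $uw \mapsto f(u)g(w)$ is well defined, and is a morphism by the commutator identity; this gives (A2). For (A1), let $U$ and $W$ have a common subobject $B$, and make $U \times W$ a group by
\begin{equation*}
(u,w)(u',w') = (uu'\iota(\partial w \cdot \partial u'),\, ww')\rlap{ .}
\end{equation*}
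The elements $(x^{-1}, x)$ with $x \in B$ form a subgroup. Modulo its central elements $(\iota v, \iota v)$, the commutator of $(u,w)$ and $(u',w')$ is $(\iota((\partial u + \partial w) \cdot (\partial u' + \partial w')), 1)$. So this subgroup is normal, and the quotient, with $\partial(u,w) = \partial u + \partial w$, is an object of $\Q$ in which $U$ and $W$ embed with intersection $B$.

Suppose that a functor as in the statement exists. By $(\ast)$, its diexact component inverts everything, so its abelian component is conservative. The latter lands in a small abelian subcategory, so we may take it to be a functor $F \colon \Q \to \cat{Ab}$. Put $T = F1$ and $DX = \ker(FX \to T)$; then $D$ preserves finite limits and covers. We first compute the kernel and image of $FX \to T$.

For a finite abelian group $A$, let $\hat A \in \Q$ be $A \times V$, with $\iota = 0$ and $\partial$ the projection. Then $\Phi A = D\hat A$ is an exact additive functor of $A$. The $\F_2$-vector space $M = \Phi \F_2$ is non-zero, since $F$ does not invert the split epimorphism $\hat\F_2 \to 1$; and $\Phi A \cong M \otimes A$ naturally for vector spaces $A$. For any $X$, the morphism $d \colon X \times X \to \widehat{KX}$ given by $d(x,y) = (xy^{-1}, \partial x)$ makes $(d, \pi_2)$ invertible. So $g \mapsto Dd(g,0)$ is a natural isomorphism $DX \cong \Phi KX$. It is the identity when $X = \hat A$, and we use it as an identification.

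Each homomorphism $\varphi \colon V \to A$ has a graph $e_\varphi \colon 1 \to \hat A$. The images of $e_1$ and $e_0$ have union $\hat V$, so that
\begin{equation*}
\rho = Fe_1 - Fe_0 \colon T \to \Phi V = M \otimes V
\end{equation*}
is surjective. A subspace $L \leqslant V$, regarded as a subobject of $1$, is the equaliser of the graphs of the quotient map and the zero map $V \to V/L$; hence $FL = \rho^{-1}(M \otimes L)$. The image of $FX \to T$ is therefore $\rho^{-1}(M \otimes \partial X)$.

Choose $m \in M$ and a linear $\lambda \colon M \to \F_2$ with $\lambda(m) = 1$. Choose a homomorphism $\tau \colon \Z^3 \to T$ with $\rho\tau(n) = m \otimes \bar n$, where $\bar n \in V$ is the reduction of $n$. Then $2\tau$ lands in $\ker \rho$, and so lifts to a homomorphism $\sigma \colon \Z^3 \to F0$; we also write $\sigma$ for its composite with $F0 \to FX$. Call $X$ \emph{elementary} if $KX$ is killed by $2$. For such an $X$, and for $n$ with $\bar n \in \partial X$, choose $g \in FX$ over $\tau(n)$ and consider
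\begin{equation*}
2g - \sigma(n) \in DX = M \otimes KX\rlap{ .}
\end{equation*}
This is independent of $g$ and additive in $n$. It vanishes when $n = 2n'$, since we may then take $g = \sigma(n')$. Applying $\lambda$, we obtain a \emph{linear} map $p_X \colon \partial X \to KX$, natural in the elementary object $X$. We shall compare $p_X$ with the squaring map of $X$, which is quadratic.

Fix $s \neq 0$ in $V$, and let $C$ be $\Z/4$ with $\iota = 0$ and $\partial(1) = s$. We claim that $p_C(s) = 2$. Define $f, f_0 \colon C \to \widehat{\Z/4}$ by $f(x) = (x, \partial x)$ and $f_0(x) = (0, \partial x)$, and let $h = Ff - Ff_0 \colon FC \to \Phi(\Z/4)$. Then $h\sigma = 0$, and $h$ restricts on $DC$ to the injection $\Phi j$, where $j \colon KC \to \Z/4$ is the inclusion. If $g$ lies over $\tau(n)$ with $\bar n = s$, then $\Phi(\partial)hg = \rho\tau(n) = m \otimes s$. Multiplication by $2$ on $\Z/4$ is $j\psi\partial$ for any linear $\psi \colon V \to KC$ with $\psi(s) = 2$. So $h(2g - \sigma(n)) = 2hg = \Phi j(m \otimes 2)$, which proves the claim.

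Let $X_s$ be $V/\langle s \rangle \times \Z/4$, with $\iota$ the quotient map to the first factor and $\partial(v,k) = ks$. It is an elementary object, since $s \cdot s = s$. Naturality along the projection $X_s \to C$ shows that $p_{X_s}(s) = (\delta(s), 2)$ for some $\delta(s) \in V$. If $X$ is elementary and $\partial x = s$, then $x^4 = 1$ and $\iota(s) = [x,x] = 1$, so $(v,k) \mapsto \iota(v)x^k$ is a morphism $X_s \to X$. Hence
\begin{equation}\label{eq:square}
p_X(s) = \iota(\delta(s))\, x^2\rlap{ .}
\end{equation}

Now let $L \leqslant V$ be a plane with basis $s, s'$. Let $\beta \colon L \times L \to V/L$ be the bilinear map with value $s \cdot s'$ at $(s,s')$ and $0$ at the other pairs of basis vectors. The central extension $X$ of $L$ by $V/L$ with cocycle $\beta$ is an elementary object with $\partial X = L = \ker \iota$. If $\partial x = s$ and $\partial y = s'$, then $(xy)^2 = x^2y^2\iota(s \cdot s')$. So~\eqref{eq:square} and the linearity of $p_X$ give $\delta(s) + \delta(s') + \delta(s+s') + s \cdot s' \in L$. Writing $\omega_L$ for the non-zero linear form with kernel $L$, this says that
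\begin{equation*}
\sum_{0 \neq u \in L} \omega_L(\delta(u)) = \omega_L(s \cdot s')\rlap{ .}
\end{equation*}
Add these equations over the seven planes. The left-hand sides sum to $0$, because the three non-zero forms vanishing at a given $u$ sum to $0$. The right-hand side is $0$ when $\omega_L$ is a coordinate or a sum of two coordinates. When $\omega_L$ is the sum of all three, we may take $s = (1,1,0)$ and $s' = (0,1,1)$, and the right-hand side is $1$. Thus $0 = 1$, a contradiction.
\end{proof}

\end{document}
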